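# Complete minors from edge expansion: the optimal dependence on the Cheeger constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an $n$-vertex graph with maximum degree at most $d$ and Cheeger constant at least $\varepsilon d$. We prove that $G$ has a minor of average degree $\Omega(\varepsilon\sqrt{nd})$ and a complete minor of order $\Omega(\varepsilon\sqrt{nd/\log d})$. The implied constants are absolute, and no relation between $n$, $d$ and $\varepsilon$ is assumed. The first bound is tight for every degree and every order of magnitude of $\varepsilon$. The second determines, up to an absolute factor, the best constant in a theorem of Li, Xu and Zhou.

## 1. Introduction

Graphs are finite and simple, and logarithms are natural. Write $\partial_GS$ for the set of edges of $G$ with exactly one end in $S$. The Cheeger constant $h(G)$ is the minimum of $|\partial_GS|/|S|$ over $0<|S|\le |G|/2$. The order of the largest complete minor of $G$ is $\operatorname{ccl}(G)$.

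Suppose that $G$ has $n$ vertices, maximum degree at most $d$, and $h(G)\ge\varepsilon d$. The best previous bounds are the following.

- Li, Xu and Zhou [10] proved $\operatorname{ccl}(G)\ge\beta(\varepsilon)\sqrt{nd/\log d}$ for $n\ge n_0(\varepsilon)$, with an unspecified $\beta(\varepsilon)>0$. This answered a question of Krivelevich and Nenadov [9], who needed an additional expansion hypothesis.
- Wang and Yang [14, Lemma 3.1] made the method of [10] quantitative and found a minor of average degree $\Omega(\varepsilon^8\sqrt{nd})$.
- Lin [11], and independently Conroy, Le and Spalding-Jamieson [5], proved the separator conjecture of Alon, Seymour and Thomas [2]. Their theorem gives $\operatorname{ccl}(G)=\Omega(\varepsilon\sqrt n)$, which is linear in $\varepsilon$ but does not grow with $d$.

We obtain the optimal dependence on $\varepsilon$ and on $d$ at the same time.

**Theorem 1.** There is an absolute constant $c>0$ with the following property. Let $n,d\ge2$ and $\varepsilon>0$. If an $n$-vertex graph $G$ has maximum degree at most $d$ and $h(G)\ge\varepsilon d$, then

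(a) $G$ has a minor of average degree at least $c\,\varepsilon\sqrt{nd}$;

(b) $\operatorname{ccl}(G)\ge c\,\varepsilon\sqrt{nd/\log d}$.

Section 7 shows that (a) is tight up to an absolute factor for all $d\ge4$ and all small $\varepsilon$. In particular, the best constant in the theorem of [10] is $\beta(\varepsilon)=\Theta(\varepsilon)$. The factor $\sqrt{\log d}$ is necessary for small constant $\varepsilon$ by [9]. We do not determine whether it can be reduced when $\varepsilon\to0$ and $d\to\infty$ together.

Joret, Lochet and Seweryn [6] found edge separators of size $O(t^2(\log t)^{1/4}\sqrt{dn})$ in $K_t$-minor-free graphs. Theorem 1 gives the optimal exponent of $t$.

**Corollary 2.** Let $t\ge3$ and $d\ge2$. Every $n$-vertex $K_t$-minor-free graph of maximum degree at most $d$ has a set of $O\big(t\sqrt{dn\log\min\{t,d\}}\big)$ edges whose deletion leaves components of order at most $n/2$.

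*Proof.* By Theorem 1 and (KT) below, every induced subgraph on more than $n/2$ vertices has Cheeger constant $O\big(t\sqrt{(d/n)\log\min\{t,d\}}\big)$. Repeatedly cut off a set attaining the Cheeger constant, until at most $n/2$ vertices remain. ∎

### Quoted results

Besides textbook facts, we use three results.

**(KT)** [8, 13] Average degree at least $r\ge2$ forces a complete minor of order $\Omega(r/\sqrt{\log r})$.

**(CF)** [4] Suppose that nonnegative demands at the vertices of a graph can be routed fractionally to a set of roots, with at most $b$ units passing through each vertex (including units that start or end there). Then at least a third of the total demand can be routed within vertex-disjoint trees, one for each root, with each tree carrying at most $b$ units.

**(BR)** [3] Martingale differences $M_i$ satisfy
$$\mathbb E\Big(\sum M_i\Big)^4\le C\,\mathbb E\Big(\sum\mathbb E[M_i^2\mid\mathcal F_{i-1}]\Big)^2+C\sum\mathbb EM_i^4 .$$

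### Outline

We start with many small connected sets (Section 4) and merge them in pairs along random paths (Section 5). Paths sampled from transports between measures also appear in [5, 11].

The main difficulty is that our paths may use far more than $\varepsilon n$ vertices, whereas deleting about $\varepsilon n$ arbitrary vertices can destroy the expansion. Section 3 shows that expansion survives the deletion of random paths. This gives (a). For (b), we stop merging early and finish with a hypergraph covering argument (Section 6).

## 2. Hosts and walks

A maximum cut of $G$ contains at least half of every cut $\partial S$, since otherwise we could switch sides on $S$. So $G$ has a spanning bipartite subgraph with Cheeger constant at least $h(G)/2$. Among all bipartite subgraphs $H$ with an edge, choose one maximizing $h(H)^2|H|/\Delta(H)$, and **rename it $G$**. From now on,
$$n=|G|,\quad d=\Delta(G),\quad h=h(G),\quad x=h\sqrt{n/d},$$
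$$W=hn,\qquad w=W/d,\qquad \eta=\min\{1,h\}.$$
Note that $x^2=hw$ and $w\ge x$.

It suffices to find a minor of average degree $\Omega(x)$ and a complete minor of order $\Omega(x/\sqrt{\log d})$. We may assume that $x$ exceeds any prescribed absolute constant. Then $n$ is large and $d\ge2$. Except in Lemma 8(i), we use only $0<h\le h(G)$, so $h$ may be decreased.

Measures are compared pointwise. For a probability measure $\pi$, write $m(S)=\min\{\pi(S),1-\pi(S)\}$, and let $\pi_U$ be $\pi$ conditioned on $U$. A **$K$-host** is an induced subgraph $F$ of $G$ with a positive probability measure $\pi$ on $V(F)$ such that
$$\pi(v)\le K/w\ \text{ for all }v,\qquad |\partial_FS|\ge (W/K)\,m(S)\ \text{ for all }S.$$

The next lemma is a weighted form of the pruning argument in [9, 10].

**Lemma 3.** Let $F'$ be a graph with a probability measure $\pi$. Suppose that $|\partial S|\ge W'(m(S)-\delta)$ for all $S$, where $W'>0$ and $\delta\le1/24$. Call $R$ *removable* if $\pi(R)\le2/3$ and $|\partial R|\le W'\pi(R)/4$. Then every removable set lies in a removable set $R$ with $\pi(R)\le4\delta$ whose complement $U$ satisfies
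$$e(S,U\setminus S)\ge W'\pi(S)/4\qquad\text{for }S\subseteq U,\ \pi(S)\le1/2 .$$

*Proof.* Among the supersets of measure at most $2/3$, choose $R$ minimizing $|\partial R|-W'\pi(R)/4$. It is removable. Since $m(R)\ge\pi(R)/2$, we have $\pi(R)/2-\delta\le\pi(R)/4$, so $\pi(R)\le4\delta\le1/6$. Comparing $R$ with $R\cup S$ gives the last assertion. ∎

In particular, suppose that $F'$ arises from a $K$-host $(F,\pi)$ by deleting edges that meet $R$, and that $W'=W/K_*$ with $K_*\ge K$. Then $(F[U],\pi_U)$ is a $5K_*$-host.

### Legs

In a $K$-host, let $\alpha,\beta\le(L/K)\pi$ be probability measures. Then $|\alpha(S)-\beta(S)|\le L|\partial S|/W$ for all $S$. By max-flow min-cut, there is an acyclic flow $f$ from $\alpha$ to $\beta$ with $f(u,v)\le L/W$ on every edge. Fix such a flow and a topological order.

An **$L$-leg from $\alpha$ to $\beta$** is the following random path. At a vertex $u$, stop with probability $\beta(u)/(\beta(u)+\sum_vf(u,v))$. Otherwise examine the out-neighbours $v_1,v_2,\dots$ in topological order. At $v_i$, toss a coin with success probability, or *bias*,
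$$f(u,v_i)\Big/\sum_{k\ge i}f(u,v_k),$$
and move to the first vertex whose coin succeeds.

If the start has law $\alpha$, the path traverses $uv$ with probability $f(u,v)$, and its end has law $\beta$. Coins are tossed in topological order, so each vertex gets at most one. Let $H_v$ be the bias of the coin at $v$, or $0$ if there is none. Then $\mathbb EH_v=\sum_uf(u,v)\le L\deg(v)/W$. In particular, the leg has expected length at most $Ld/h$. Also,
$$\sum_v\mathbb EH_v^3=\sum_u\sum_i\frac{f(u,v_i)^3}{\big(\sum_{k\ge i}f(u,v_k)\big)^2}\le n\int_0^\infty\min\Big\{1,\frac{(L/W)^2}{z^2}\Big\}\,dz=\frac{2L}h .$$

An **$L$-walk** consists of a random start vertex followed by at most $L$ consecutive $L$-legs. The pair $(\alpha,\beta)$ of a leg may be random, provided that, conditional on this pair, the leg starts with law $\alpha$. A single vertex counts as a $1$-walk. If $H_v$ now denotes the total bias of the coins at $v$, then
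$$\mathbb EH_v\le L^2\deg(v)/W,\qquad \sum_v\mathbb EH_v^3\le2L^4/h. \tag{1}$$

**Lemma 4.** In a $K$-host, let $\alpha_i$, for $i\in\{0,1\}^k$, be probability measures whose average is at most $A\pi$, where $A\ge2$. Choose $i$ uniformly and start at a vertex with law $\alpha_i$. For each $0\le l\le k$ there are $l+1$ consecutive $AK$-legs after which the position has law $\pi$ conditional on the first $l$ bits of $i$.

*Proof.* The first leg goes from the average of the $\alpha_i$ to $\pi$. If the position has law $\pi$ given the first $j$ bits, then its law given the first $j+1$ bits is at most $2\pi$. Use a leg from this conditional law to $\pi$. ∎

## 3. Expansion survives the deletion of random walks

A vertex labelling *cuts* an edge if the two ends have different labels. The first lemma is related to the sampling lemma of Karger, Klein and Tarjan [7].

**Lemma 5.** Delete the edges of an $r$-vertex multigraph independently, each with probability at most $\rho\le1/2$. Let $a(\phi)$ and $b(\phi)$ count the deleted and the retained edges cut by a labelling $\phi$. Then
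$$\mathbb E\max_\phi\big(a(\phi)-3b(\phi)\big)\le32\rho r .$$

*Proof.* First let every deletion probability be $1/2$. Since $e^{1/4}+e^{-3/4}<2$, a fixed labelling satisfies $\mathbb Ee^{(a-3b)/4}\le1$. By Jensen's inequality, the expected maximum over the $2^r$ two-colourings is at most $4r$. Mapping the labels of any labelling randomly to two colours halves $a-3b$ in expectation. So the expected maximum over all labellings is at most $8r$.

In general, put $j=\lfloor1/(2\rho)\rfloor$. By monotonicity, we may assume that every deletion probability is $1/(2j)$. Take a deleted set of density $1/2$ and split it randomly into $j$ parts. For each part, take a labelling that is optimal when only that part is deleted. For the common refinement of these labellings, the value of $a-3b$ with respect to the whole deleted set is at least the sum of the $j$ optima. Hence each optimum has expectation at most $8r/j\le32\rho r$. ∎

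For the rest of this section, $F$ is a subgraph of $G$ without isolated vertices. Degrees and neighbourhoods are taken in $F$, and $\operatorname{vol}Z=\sum_{v\in Z}\deg v$. Define
$$\rho_v=\tfrac1{10}(\deg(v)/d)^{1/4},\qquad \widehat S=\{v:\text{more than half of the neighbours of $v$ lie in }S\}.$$

**Lemma 6.** Let $Y$ contain the vertices independently, each $v$ with probability at most $\rho_v$. There are an absolute constant $C_0$ and a function $\mathcal E=\mathcal E(Y)$ with $\mathbb E\mathcal E=O(n)$ such that, for all $j$ and all $S_1,\dots,S_j\subseteq V(F)$,
$$\Big|\bigcup_i\partial_F\widehat S_i\Big|\le C_0\Big|\bigcup_i\partial_{F-Y}S_i\Big|+\mathcal E .$$

*Proof.* An *error term* will mean a function of $Y$ alone with expectation $O(n)$.

*Step 1.* Fix a vertex set $I$ and sets $N_u\subseteq N(u)$ with $|N_u|\ge\deg(u)/2$, for $u\in I$. For a labelling $\phi$, let $\operatorname{mix}(u)$ be $|N_u|$ minus the number of occurrences of the most frequent label in $N_u$. We claim that, simultaneously for all $\phi$,
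$$\sum_{u\in I\cap Y}\operatorname{mix}(u)\le C\sum_{u\in I\setminus Y}\operatorname{mix}(u)+\text{an error term}. \tag{2}$$

For a power of two $k\le d$, consider the vertices $u\in I$ with $k\le\deg u<2k$. Choose an auxiliary set $R$ by including each vertex independently with probability $1/(2k)$. Whenever $|N_u\cap R|=2$, make this pair an edge of a multigraph on $R$. Regard that edge as deleted if $u\in Y$.

The number of differently labelled pairs in $N_u$ lies between $|N_u|\operatorname{mix}(u)/2$ and $|N_u|\operatorname{mix}(u)$. Each pair equals $N_u\cap R$ with probability $\Theta(k^{-2})$. So $u$ produces a cut edge with probability $\Theta(\operatorname{mix}(u)/k)$.

Apply Lemma 5, average over $R$, and multiply by $k$. This gives (2) for the degree class, with an error of expectation $O((k/d)^{1/4}n)$. Summing over $k$ proves (2).

*Step 2.* We show that every labelling $\phi$ of $F-Y$ extends to a labelling $\psi$ of $F$ with
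$$\operatorname{cut}_F(\psi)\le C\operatorname{cut}_{F-Y}(\phi)+\text{an error term}, \tag{3}$$
where $\operatorname{cut}$ counts cut edges. Let $T$ be the set of vertices with at least a quarter of their neighbours in $Y$. Chebyshev's inequality gives $\mathbb P(v\in T)=O(1/\deg v)$, so $\operatorname{vol}T$ is an error term.

Let $V_1,V_2$ be the sides of the bipartite graph $F$. Give each $u\in V_1\cap Y$ a most frequent label on $N(u)\setminus Y$, or any label if that set is empty. Condition on $Y\cap V_2$ and apply (2) with $I=V_1\setminus T$ and $N_u=N(u)\setminus Y$. The sum on the right of (2) is at most $\operatorname{cut}_{F-Y}(\phi)$. This proves (3) with $F-(Y\cap V_2)$ in place of $F$ on the left.

Next give each $v\in V_2\cap Y$ a most frequent label on $N(v)$. Applying (2) with $I=V_2$ and $N_v=N(v)$ proves (3).

*Step 3.* Take $\phi(v)=(1_{S_i}(v))_{i\le j}$. Let $B$ consist of $T$ and the vertices at which $\psi$ cuts at least a quarter of the edges. If $v\notin B$, then more than half of its neighbours lie outside $Y$ and have label $\psi(v)$. Hence $\psi(v)=(1_{\widehat S_i}(v))_{i\le j}$.

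So every edge of $\bigcup\partial_F\widehat S_i$ is cut by $\psi$ or meets $B$. There are at most $9\operatorname{cut}_F(\psi)+\operatorname{vol}T$ such edges. ∎

Consider the following game on a $K$-host $(F,\pi)$, with parameters $K',\delta,\theta$. Initially $U=V(F)$.

- At each turn a player, who knows the past, either stops or chooses $L\ge1$ and runs an $L$-walk in $(F[U],\pi_U)$. The turn costs $L^4$, and the total cost may not exceed $\theta\eta w$.
- A referee then replaces $U$ by a subset avoiding the walk, such that $\pi(U)\ge1-4\delta$ and $(F[U],\pi_U)$ is a $K'$-host. Alternatively, the referee declares failure and ends the game.

**Proposition 7.** For every $K\ge1$ and $0<\delta\le1/24$ there are $K'\ge K$ and $\theta>0$, depending only on $K$ and $\delta$, and a referee who fails with probability at most $1/4$ against every player.

*Proof.* Put $C_1=2C_0+9$ and $K'=5C_1K$. Call a vertex *used* if it lies on a walk. Let $F'$ be $F$ with all edges at used vertices deleted. After each turn, the referee checks that
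$$\pi(\text{used vertices})\le\delta,\qquad |\partial_{F'}S|\ge\frac W{C_1K}\big(m(S)-\delta\big)\ \text{ for all }S, \tag{4}$$
and fails if this is false. If (4) holds, the old removable set $V(F)\setminus U$ together with the new walk is removable in $F'$. Lemma 3 then supplies the new $U$. So it suffices to show that (4) holds at the end of the game with probability at least $3/4$.

Let $X$ be the set of vertices at which some coin succeeded. The other used vertices are start vertices, and there are at most $\theta w$ of them. By (1), $\mathbb P(v\in X)\le\theta\eta$. Let $X^+$ consist of $X$ and the vertices with at least a quarter of their neighbours in $X$. Markov's inequality gives $\mathbb P(v\in X^+)\le5\theta\eta$.

*Coupling many games with one independent set.* Play $j=\lceil1/(\eta\sqrt\theta)\rceil$ independent copies of the game, one after another, and let $X_1,\dots,X_j$ be the resulting copies of $X$. We generate the coins in the manner of the soft local times of Popov and Teixeira [12].

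Give each vertex an independent Poisson process of rate one on $[0,\infty)$. A coin of bias $p\le1/2$ at $v$ inspects the next unused interval of length $-\log(1-p)\le2p$ in the process of $v$. It succeeds if that interval contains a point. Coins of larger bias use separate randomness.

Let $Y$ be the set of vertices $v$ whose process has a point in $[0,\rho_v]$. Lemma 6 applies to $Y$. Let $Z$ be the set of vertices $v$ whose total bias over all $j$ games exceeds $\rho_v/2$. Then
$$X_1\cup\dots\cup X_j\subseteq Y\cup Z. \tag{5}$$

Fix $v$. For each turn $i$ of the $j$ games, let $\xi_i$ be the minimum of $1$ and the total bias at $v$ in that turn. Write $\mathbb E_i$ for expectation conditional on the earlier turns. For small $\theta$, (1) gives
$$\sum_i\mathbb E_i\xi_i\le j\theta\eta\deg(v)/d\le2\sqrt\theta\deg(v)/d\le\rho_v/4 .$$
By Cauchy–Schwarz, $(\sum\mathbb E_i\xi_i^2)^2\le\sum\mathbb E_i\xi_i^3$. Applying (BR) to $\xi_i-\mathbb E_i\xi_i$ therefore gives
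$$\mathbb P(v\in Z)\le C\rho_v^{-4}\sum_i\mathbb E\xi_i^3 .$$
Since $\rho_v^{-4}\deg v=10^4d$, the second bound in (1) yields
$$\mathbb E\operatorname{vol}Z=O(dj\theta\eta w/h)=O(j\theta W). \tag{6}$$

*The effect of one game on cuts.* Let $E(S)$ be the set of edges of $\partial_F\widehat S$ that meet $X^+$, and put
$$\Theta=\max_S\big(|E(S)|-2C_0|\partial_{F-X}S|\big)\ge0 .$$
In the $i$th game, choose a maximizer $S_i$ by a fixed rule, and let $E_i$ be the corresponding set $E(S_i)$.

The sets $E_i$ are independent and identically distributed. Each contains a given edge with probability at most $10\theta\eta\le1/j$. Hence $\mathbb E|\bigcup E_i|\ge(j/2)\,\mathbb E|E_1|$. On the other hand, Lemma 6 and (5) give
$$\Big|\bigcup_iE_i\Big|\le C_0\sum_i|\partial_{F-X_i}S_i|+C_0\operatorname{vol}Z+\mathcal E .$$
Taking expectations and using (6), we obtain
$$\mathbb E\Theta=O(\theta W+n/j)=O(\sqrt\theta\,W).$$

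*Conclusion.* Given $S$, put $\widetilde S=(S\setminus X^+)\cup(\widehat S\cap X^+)$. At each vertex of $(S\triangle\widehat S)\setminus X^+$, at least a quarter of the edges belong to $\partial_{F-X}S$. These vertices therefore have volume at most $8|\partial_{F-X}S|$.

An edge of $\partial_F\widetilde S$ that avoids these vertices belongs to $E(S)$ or to $\partial_{F-X}S$. Consequently,
$$\frac WK\big(m(S)-\pi(X^+)\big)\le|\partial_F\widetilde S|\le\Theta+C_1|\partial_{F-X}S|\le\Theta+C_1\big(|\partial_{F'}S|+\theta W\big).$$
Also, the used vertices have measure at most $\pi(X)+K\theta$. So (4) holds whenever
$$\pi(X^+)+K\Theta/W+C_1K\theta\le\delta .$$
The left side has expectation $O(K\sqrt\theta)$. Markov's inequality finishes the proof for small $\theta$. ∎

## 4. Seeds

Given a host $(F,\pi)$, a *port* of a connected set $P\subseteq V(G)$ is a probability measure $\nu_P$ on the vertices of $F$ that have a neighbour in $P$. A *contact graph* on a family of disjoint connected sets is a graph in which any two adjacent sets are joined by an edge of $G$. Every contact graph is a minor of $G$.

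**Lemma 8.** There is an absolute constant $K\ge30$ such that the following holds for every sufficiently small $\gamma>0$, provided $x$ is large in terms of $\gamma$. Put $q=\lfloor\gamma\eta w\rfloor$, and suppose that

(i) $h=h(G)\ge1/\gamma$, or (ii) $h\le1$.

Then there are a $K$-host $(F,\pi)$, a number $D_0\ge1$, and at most $q$ disjoint connected sets, called *seeds*. The seeds contain at most $2q$ vertices of $F$ in total, and they have ports satisfying
$$\sum_P\nu_P\le Kq\,\pi,\qquad \nu_P\le K(q/D_0)\,\pi. \tag{7}$$
In case (i), $D_0=\Theta(\gamma h)$, and the seeds have a contact graph of maximum degree at most $D_0$ with at least $qD_0/K$ edges. In case (ii), $D_0=1$ and there are at least $q/12$ seeds.

### Proof in case (i)

Call a vertex a *hub* if its degree exceeds $d/20$. We claim that every set $S$ containing all hubs satisfies $h|S|+|\partial S|\ge W/24$.

Otherwise, delete the edges of $\partial S$. Apply Lemma 3 to the removable set $S$, with the uniform measure, $W'=W$ and $\delta=1/24$. We obtain a subgraph on at least $5n/6$ vertices, with Cheeger constant at least $h/4$ and maximum degree at most $d/20$. Since $\frac1{16}\cdot\frac56\cdot20>1$, this contradicts the choice of $G$.

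By max-flow min-cut, there is a flow of value at least $W/24$ in which each vertex supplies at most $h$, each edge carries at most $1$, and the hubs absorb everything. Let $\mu$ be the absorbed mass, normalized to a probability measure. Then
$$\mu(S)\le 24(h|S|+|\partial S|)/W\le48|\partial S|/W\qquad\text{for }|S|\le n/2 .$$

Choose a hub $u$ with law $\mu$, and then a uniform neighbour $y$ of $u$. Let $\nu$ be the law of $y$. Each ordered pair $(u,y)$ has probability at most $48/W$, so $\nu(S)\le96|\partial S|/W$ for $|S|\le n/2$. Let $\pi$ be the average of $\mu$, $\nu$ and the uniform measure. Then $(G,\pi)$ is a $49$-host.

Sample $q$ independent such pairs $(u_i,y_i)$ as candidate seeds. For $i<i'$, independently join candidates $i$ and $i'$ with probability $\kappa(u_i,y_{i'})$, where
$$\kappa(u,y)=\frac{1_{\{uy\in E(G)\}}}{1+n\nu(y)} .$$
We have $(d/20)\nu(y)\le\mu(N(y))\le d\nu(y)$. It follows that, conditional on either one of two candidates, they are joined with probability at most $d/n$. Unconditionally, by Cauchy–Schwarz, they are joined with probability at least
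$$\frac d{20}\sum_y\frac{\nu(y)^2}{1+n\nu(y)}\ge\frac d{40n}.$$
Put $\lambda=qd/n$, so that $1/2\le\gamma h/2\le\lambda\le\gamma h$. The expected number of joined pairs is at least $q\lambda/100$.

Let $A$ be a large absolute constant and put $D_0=A\lambda$. The *load* of a vertex $z$ is $\sum_{i:\,z\in N(u_i)}1/\deg u_i$. Call $z$ *overloaded* if its load exceeds $Aq\pi(z)$. Discard candidate $i$ if

1. it shares a vertex with another candidate;
2. it is joined to more than $D_0$ candidates; or
3. more than half of $N(u_i)$ is overloaded.

Condition on $i$ being joined to a given $i'$. Two independent candidates intersect with probability $O(1/w)=O(\gamma d/n)$. So $i$ meets $i'$ with conditional probability $O(\gamma)$, and it meets some third candidate with probability $O(q/w)=O(\gamma)$.

The conditional expected degree of $i$ is at most $1+\lambda\le3\lambda$. Given also the two candidates, the expected load of any $z$ is at most $40/d+q\nu(z)=O(q\pi(z))$, because $1/d\le2q/n$. By Markov's inequality, events 2 and 3 have conditional probability $O(1/A)$.

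Thus, for large $A$ and small $\gamma$, some outcome retains at least $q\lambda/200$ joined pairs. They form the contact graph. Give each remaining seed the uniform measure on the non-overloaded neighbours of its hub. These ports sum to at most $2Aq\pi$. Each is at most $40/d\le120A(q/D_0)\pi$. ∎

### Proof in case (ii)

As in [2], we enlarge a set as far as possible while keeping its boundary small. Put $b=W/(20q)$, so that $b\ge2d$.

For $S\subseteq V(G)$, give each $v\in S$ the demand $a(v)=|N(v)\setminus S|$. Call $S$ *feasible* if $|S|\le2n/3$ and its demands can be routed fractionally in $G[S]$ to at most $q$ roots, with at most $b$ units through each vertex. The empty set is feasible. Take a feasible set $S$ of maximum size. Since $|\partial S|\le qb=hn/20$, we have $|S|\le n/20$.

*Claim 1: $|\partial S|\ge qb/2$.* Let $r(B)$ be the maximum number of disjoint paths in $G[S]$ from $B$ to the roots. This is the rank function of a matroid (a gammoid). By max-flow min-cut and Menger's theorem, a demand $a'$ can be routed exactly when $a'(B)\le b\,r(B)$ for all $B$.

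Let $B_0$ be the support of $a$. If $r(B_0)<q$, a minimum separator between $B_0$ and the roots can serve as the set of roots. Any vertex outside $S$ can then be added as one more root, contrary to maximality. So $r(B_0)=q$.

For $v\in B_0$, the demand at $v$ cannot be raised by $d$, since otherwise we could add an outside neighbour of $v$ to $S$. Thus $v$ lies in a set $B_v\subseteq B_0$ with $b\,r(B_v)-a(B_v)<d$.

Take the union $B$ of the sets $B_v$ over a basis of $B_0$. The function $br-a$ is nonnegative and submodular, hence subadditive. Therefore $qb-a(B)<qd$, which proves the claim.

*Claim 2: if $S\subseteq S'$ and $|S'|\le2n/3$, then $|\partial S'|\ge|\partial S|$.* Otherwise take a counterexample with $|\partial S'|$ minimum. By Menger's theorem, there are $|\partial S'|$ edge-disjoint paths from $V(G)\setminus S'$ to $S$ with interiors in $S'\setminus S$. Each edge of $\partial S'$ is the first edge of exactly one path.

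Send the corresponding unit of demand of $S'$ along the rest of that path. A vertex of $S'\setminus S$ carries at most $d$ units, and each $v\in S$ receives at most $a(v)$. Continuing with the old routing shows that $S'$ is feasible, a contradiction.

Apply (CF) to $S$. By Claim 1, the trees carry at least $qb/6$ units in total. So at least $q/12$ of them carry at least $b/12$ units each. These trees are the seeds.

Put $F=G-S$. Let $\nu_P$ be the law of the outer end of a uniform edge from $P$ to $F$. Let $\bar\nu$ be the average of these ports, and let $\pi$ be the average of $\bar\nu$ and the uniform measure on $V(F)$. Then (7) holds with $D_0=1$.

For $T\subseteq V(F)$ with $|T|\le|F|/2$, Claim 2 gives $|\partial_FT|\ge e(T,S)$. Hence $|\partial_FT|\ge|\partial_GT|/2\ge h|T|/2$. Also $\bar\nu(T)\le144\,e(T,S)/(qb)$. Thus $\pi(T)=O(|\partial_FT|/W)$, so $(F,\pi)$ is a $K$-host for an absolute $K$. ∎

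## 5. Merging, and the proof of Theorem 1(a)

We will fix an absolute constant $\gamma$ below. If $h(G)<1/\gamma$, replace $h$ by $\min\{h(G),1\}$, which changes $x$ by a bounded factor. Then one of the cases of Lemma 8 applies, and
$$q\le hw,\qquad 1\le D_0=O(d),\qquad qD_0=\Theta(x^2).$$

A **$(Q,D)$-system with constant $K_1$** consists of

- a $K_1$-host $(F,\pi)$;
- at most $Q$ disjoint connected sets outside $F$, called *pieces*, with ports satisfying $\sum_P\nu_P\le K_1Q\pi$;
- a contact graph $\Gamma$ on the pieces, with maximum degree at most $D$ and at least $QD/K_1$ edges.

**Proposition 9.** There are absolute constants $\gamma,c_0,K_1>0$ such that, for every $s=2^J$ with $J\ge0$ and $s^2D_0\le c_0q$, there is a $(q/s,\,sD_0)$-system with constant $K_1$.

*Proof.* Take $K$ from Lemma 8, and put
$$\delta=\frac1{14K},\qquad c_0=\frac{\delta^2}{12},\qquad \zeta_j=\delta\max\{(j+1)^{-2},\,2^{j-J}\}.$$
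Then $\sum_{j<J}\zeta_j\le3\delta$. We play the game of Proposition 7 on the host from Lemma 8, with parameter $\delta/(8K)$. Implied constants in this proof do not depend on $\gamma$.

First remove the vertices of the seeds from $U$, using at most $2q$ single-vertex walks. Initially the pieces are the seeds. Later pieces are unions of seeds and walks, and the port of a piece is the average of the ports of its seeds.

Discard a piece as *dead* as soon as $\nu_P(U)<1/2$. Since $U$ only shrinks, (7) shows that all dead pieces together contain at most
$$2Kq\,\pi(V(F)\setminus U)\le\delta q$$
seeds. For every other piece, write $\alpha_P=\nu_P(\cdot\mid U)$.

**Linking two pieces.** Put $\zeta=\zeta_j$. Suppose that $\mathcal P$ is a family of at least $\zeta q2^{-j}$ pieces, each containing $2^j$ seeds. Suppose that each has at most $3\cdot2^jD_0/\zeta$ *forbidden* partners, including itself.

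We construct an $L_j$-walk, with $L_j=O((j+1)^2)$, that *succeeds* with probability at least $1/2$. Success means that it joins a neighbour of some $P\in\mathcal P$ to a neighbour of a partner $P'\in\mathcal P$ that is not forbidden for $P$.

The forbidden fraction of $\mathcal P$ for any one piece is at most
$$\beta=\frac{3\cdot4^jD_0}{\zeta^2q}\le\frac{3s^2D_0}{\delta^2q}\le\frac14 .$$
Choose $k$ with $q/D_0\le2^k<2q/D_0$. Let $\bar\alpha$ be the average of $\alpha_P$ over $\mathcal P$. By (7),
$$\alpha_P\le2K2^k\pi_U,\qquad \bar\alpha\le(2K/\zeta)\pi_U .$$

Sample a list $(P_i)_{i\in\{0,1\}^k}$ of independent uniform members of $\mathcal P$. Call a vertex $z$ *heavy* if $2^{-k}\sum_i\alpha_{P_i}(z)>(16K/\zeta)\pi_U(z)$. Choose a uniform index $i$ and a vertex $z$ with law $\alpha_{P_i}$.

Conditional on $i$, $P_i$ and $z$, the average in the definition of heaviness has expectation at most $(4K/\zeta)\pi_U(z)$. So $z$ is heavy with probability at most $1/4$. In that event, replace $z$ by a fresh sample from $\pi_U$ and count the attempt as unsuccessful.

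Given the list, the resulting start laws have average at most $(16K/\zeta+1)\pi_U$. Apply Lemma 4 with
$$l=\min\big\{k,\ \lceil\log_2(24\cdot4^j/\zeta^2)\rceil\big\},$$
so that $2^{k-l}\beta\le1/4$. Then add a leg from $\pi_U$ to $\bar\alpha$. If it ends at $y$, choose $P'\in\mathcal P$ with probability proportional to $\alpha_{P'}(y)$.

Conditional on the list and the first $l$ bits of $i$, the piece $P'$ is uniform in $\mathcal P$, and only $2^{k-l}$ values of $i$ are possible. So $P'$ is forbidden for $P_i$ with probability at most $1/4$. The attempt therefore succeeds with probability at least $1/2$. Since $1/\zeta\le(j+1)^2/\delta$, we may take $L_j=O((j+1)^2)$.

**The initial contact graph.** In case (i), Lemma 8 provides $\Gamma$. In case (ii), we build a matching. While at least $\delta q$ seeds remain unmatched and not dead, make linking attempts among them with $j=0$, forbidding for each seed only itself. After a success, add the walk to $P$ and add the edge $PP'$ to $\Gamma$.

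This produces at least $(q/12-2\delta q)/2\ge q/30$ edges. So in both cases $\Gamma$ starts with at least $qD_0/K$ edges and maximum degree at most $D_0$.

**Rounds $j=0,\dots,J-1$.** At the start of round $j$, every piece contains $2^j$ seeds and has degree at most $D_j=2^jD_0$. Throughout the round, all degrees are at most $2D_j$. Let $\mathcal P$ be the current family of pieces not yet merged in this round.

For $P\in\mathcal P$, forbid $P$ itself and every $P'$ whose identification with $P$ would lose more than $\zeta_jD_j$ edges of $\Gamma$. The loss is the number of common neighbours, plus one if $P$ and $P'$ are adjacent. Its sum over $P'$ is at most $2D_j^2$. So at most $3D_j/\zeta_j$ partners are forbidden.

While $|\mathcal P|\ge\zeta_jq2^{-j}$, make linking attempts. After a success, unite $P$, $P'$ and the walk into one piece, and identify the two vertices of $\Gamma$. At the end of the round, discard the unmerged pieces.

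In round $j$, the identifications lose at most $\zeta_jqD_0$ edges, and so does discarding the unmerged pieces. Dead pieces account for at most $\delta qD_0$ edges overall. The total loss is at most $7\delta qD_0=qD_0/(2K)$. If all rounds are completed, the final host and pieces, with ports $\alpha_P$, form the required system.

**The budget.** Round $j$ has at most $q2^{-j}$ successes, so it calls for $O(q2^{-j})$ attempts in expectation. The matching phase calls for $O(q)$. The expected total cost called for is therefore at most
$$O\Big(q\sum_{j\ge0}2^{-j}(j+1)^8\Big)\le C_2q$$
for an absolute constant $C_2$.

Choose $\gamma$ small enough for Lemma 8 and with $4C_2\gamma\le\theta$. Stop if the next turn would exceed the budget $\theta\eta w$. This happens with probability at most $1/4$. The referee also fails with probability at most $1/4$. So some outcome completes all rounds. ∎

*Proof of Theorem 1(a).* If $D_0\le c_0q$, take the largest admissible $s$ in Proposition 9. The contact graph has average degree $\Omega(sD_0)=\Omega(\sqrt{qD_0})=\Omega(x)$.

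If $D_0>c_0q$, then we are in case (i), because $q$ is large. The contact graph from Lemma 8 already has average degree $\Omega(D_0)=\Omega(\sqrt{qD_0})=\Omega(x)$. ∎

## 6. Complete minors

We need a covering lemma of Pippenger type for edges of logarithmic size. Related results are proved by the nibble method in [1]. We give a direct proof.

**Lemma 10.** Fix $K\ge1$ and let $t$ be sufficiently large. Consider a hypergraph with at most $t$ vertices and at most $t^3$ edges, with repeated edges allowed. Suppose that

- all degrees lie in $[\Delta/K,K\Delta]$, where $\Delta>0$;
- any two vertices lie in at most $\Delta/\sqrt t$ common edges;
- every edge has size at least $r\ge100\log t$.

Then the vertices can be covered by $O_K\big((t/r)\log(r/\log t)\big)$ edges.

*Proof.* Put $p_0=50\log t/r$. There are at most $Kt\Delta/r$ edges, so a uniform edge contains a given vertex with probability at least $r/(K^2t)$. Hence some $\lceil K^2(t/r)\log(1/p_0)\rceil$ edges leave at most $p_0t$ vertices uncovered.

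Add a $p_0$-random set to the uncovered vertices. By the Markov and Chernoff bounds, we obtain a set $J$ of size $m\le3p_0t$ that contains all uncovered vertices and meets every edge in at least $\log t$ vertices. It suffices to cover $J$ by $O_K(m/\log t)$ edges.

For $I\subseteq J$, let $g(I)$ be the least number of edges covering $I$. The function $g$ is increasing, and it changes by at most one when a vertex is added. Let $I$ be a $p$-random subset of $J$, and put $f(p)=\mathbb Eg(I)$. The Efron–Stein inequality gives $\operatorname{Var}g(I)\le m$.

Fix $0<p<1$, and put
$$\sigma=\sqrt{p(1-p)},\qquad k=\max\Big\{1,\Big\lfloor\frac{\log t}{4\log(2/\sigma^2)}\Big\rfloor\Big\}.$$
Choose an edge $E$ with probability proportional to $|E\cap J|$, and then a uniform $k$-subset $e$ of $E\cap J$. For $v\in J$ and for $S\subseteq J$ with $|S|\ge2$,
$$\mathbb P(v\in e)=\frac{k\deg v}{\sum_{u\in J}\deg u}\ge\frac k{K^2m},\qquad \mathbb P(S\subseteq e)\le\frac{Kk}{m\sqrt t}. \tag{8}$$

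Expand $g=\sum_S\hat g(S)\chi_S$ in the orthonormal basis $\chi_S(I)=\prod_{v\in S}(1_{v\in I}-p)/\sigma$. Since one edge covers $e$,
$$1\ge\mathbb E\big[g(I\cup e)-g(I\setminus e)\big]=\sum_{S\ne\emptyset}\hat g(S)\,\mathbb P(S\subseteq e)\,\frac{(1-p)^{|S|}-(-p)^{|S|}}{\sigma^{|S|}} .$$

Monotonicity gives $\hat g(\{v\})\ge0$, and differentiation gives $f'(p)=\sum_v\hat g(\{v\})/\sigma$. So, by (8), the singleton terms contribute at least $kf'(p)/(K^2m)$.

There are no other terms if $k=1$. If $k\ge2$, use Cauchy–Schwarz, Parseval's identity, (8), and $\sum_S\mathbb P(S\subseteq e)=2^k$. The sum of the other terms has absolute value at most
$$2\sigma^{-k}\sqrt m\,\Big(\frac{2^kKk}{m\sqrt t}\Big)^{1/2}\le2\sqrt{Kk}\;t^{-1/8}\le1 .$$
Thus
$$f'(p)\le\frac{2K^2m}k\le\frac{16K^2m}{\log t}\log\frac2{p(1-p)} .$$
Integrating over $(0,1)$ gives $g(J)=O_K(m/\log t)$. ∎

### Proof of Theorem 1(b)

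If $x\le d^{100}$, the result follows from (a) and (KT). So assume that $x>d^{100}$.

Let $M$ be a large absolute constant, and let $s$ be the least power of two with $s\ge Md\log x$. Put $Q=q/s$ and $D=sD_0$. For large $x$,
$$QD=\Theta(x^2),\qquad D=O(Md^2\log x),\qquad D\le x^{1/40}.$$
In particular $s^2D_0\le c_0q$, so Proposition 9 gives a $(Q,D)$-system. Write $K=K_1$, and put $\delta=1/(100K)$.

**Joining prescribed pieces.** Put $\ell=C_3(d/h)\log x$, with $C_3$ chosen below. Given $X\subseteq V(F)$, call a piece $P$ *central* if the set of vertices reachable from a neighbour of $P$, by a path in $F-X$ with at most $\ell$ vertices, has $\pi$-measure greater than $1/2$. As $X$ grows, a piece can only lose this property.

*Claim.* There are absolute constants $c_3,C_3>0$, independent of $M$, such that at most $\delta Q$ pieces are not central whenever $|X|\le c_3w$.

To prove this, delete the edges at $X$ and apply Lemma 3. We get a $5K$-host on a set $U$ avoiding $X$, with $\pi(U)\ge1-4Kc_3$. For small $c_3$, at most $8K^2c_3Q\le\delta Q/2$ pieces have $\nu_P(U)<1/2$. The system has at least $2Q/K$ pieces, so at least $Q/K$ other pieces remain.

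List each of these once or twice, so that the list has length $2^k$, where $k=O(\log x)$. Their ports, conditioned on $U$, have average at most $4K^2\pi_U$. Lemma 4 with $l=k$ gives a walk from a neighbour of a uniformly chosen listed piece to an independent sample of $\pi_U$. Its expected number of vertices is $O((d/h)\log x)$.

If the chosen piece is not central, the walk has more than $\ell$ vertices with probability at least $\pi(U)-1/2\ge1/4$. For large $C_3$, Markov's inequality shows that at most $\delta Q/2$ listed pieces are not central. This proves the claim.

Any two central pieces reach a common vertex. So any family of central pieces can be *joined* into one connected set using at most $2\ell$ vertices of $F-X$ per piece. We start with $X=\emptyset$ and add these vertices to $X$ after each joining operation. Each piece will be used at most once. Thus, for large $M$, we always have
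$$|X|\le2\ell Q\le\frac{2C_3q}{Mh}\le c_3w .$$

**The first family of connected sets.** For a small absolute constant $\tau$, put
$$t=\big\lfloor\tau\sqrt{QD/\log d}\big\rfloor,\qquad \Delta=QD/t .$$
For large $x$, we have $x^{0.9}\le t\le\Delta$, $D\le t^{1/36}$ and $t^{1.9}\le Q\le t^3$.

Partition the pieces into $\mathcal A$ and $\mathcal B$, with at least $QD/(2K)=50\delta QD$ edges of $\Gamma$ between them. Keep only those edges. Colour $\mathcal A$ independently and uniformly with $t$ colours. With probability $1-o(1)$, the following hold.

1. Every colour class has at most $2Q/t$ pieces.
2. For any two colours, at most $Dt^{1/4}\le\Delta/\sqrt t$ pieces of $\mathcal B$ have neighbours of both colours.
3. At most $\delta QD$ pairs of edges go from a common piece of $\mathcal B$ to the same colour.

Property 1 follows from Chernoff's bound. For property 2, condition on one colour class, of size at most $2Q/t$. At most $2QD^2/t$ other pieces share a neighbour with it. The number of these that receive a given second colour is binomial with mean $O(QD^2/t^2)=o(t^{1/4})$. Chernoff's bound and a union bound show that it is at most $t^{1/4}$ for all pairs of colours. Property 3 follows from Markov's inequality, since the expected number of such pairs is at most $QD^2/t$.

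Fix such a colouring. For $i=1,\dots,t$ in turn, join the currently central pieces of colour $i$, if there are any, into a connected set $A_i$. The omitted pieces are still not central at the end, so there are at most $\delta Q$ of them.

We obtain a simple bipartite contact graph $\Gamma'$ between the sets $A_i$ and the pieces of $\mathcal B$. It has at least $48\delta QD$ edges. Each $A_i$ has degree at most $2\Delta$, and each piece has degree at most $D$.

**The second family.** For $j=1,\dots,t$, do the following.

First delete from $\Gamma'$ the pieces that have been used or are not central. Then repeatedly delete sets $A_i$ of degree less than $\delta\Delta$ and pieces of degree less than $\delta D$. All deletions are permanent.

The neighbourhoods of the remaining pieces form a hypergraph on the remaining sets $A_i$. It satisfies Lemma 10 with constant $1/\delta$ and $r=\delta D$, since $r\ge100\log t$ for large $M$. Moreover, $r/\log t=O(d^2)$. So the remaining $A_i$ are covered by the neighbourhoods of $O((t/D)\log d)$ central pieces, where the implied constant does not depend on $\tau$. Join these pieces into a connected set $T_j$.

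Over all rounds, the number of used pieces of $\mathcal B$ is $O(t^2\log d/D)=O(\tau^2Q)$. This is at most $\delta Q$ for small $\tau$. Hence each of the four kinds of deletion removes at most $\delta QD$ edges in total. At least $44\delta QD$ edges always remain, so the hypergraph is never empty, and at least $22\delta t$ sets $A_i$ survive to the end.

Every surviving $A_i$ is adjacent to every $T_j$, and all these sets are connected and pairwise disjoint. As in [10], pair each surviving $A_i$ with a different $T_j$. The unions of the pairs are the branch sets of a complete minor of order at least
$$22\delta t=\Omega\big(x/\sqrt{\log d}\big).\qquad∎$$

## 7. Sharpness

The letters $n,d,h$ are now free parameters again.

**Proposition 11.** For every integer $d\ge4$ and every $0<h\le d/4$, there are graphs of arbitrarily large order $n$, with maximum degree at most $d$ and Cheeger constant $\Omega(h)$, all of whose minors have average degree $O(h\sqrt{n/d})$.

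*Proof.* Let $B$ be a $4$-regular graph on $g$ vertices with $h(B)=\Omega(1)$, and put $k=\lfloor d/4\rfloor$.

*The case $h\ge1$.* Put $a=\lfloor h\rfloor\le k$. Subdivide every edge of $B$ once to get $B'$, so that $h(B')=\Omega(1)$. Replace each old vertex by $a$ copies, each new vertex by $k$ copies, and each edge by a complete bipartite graph. Then $n=\Theta(gk)$.

Given a vertex set $S$, let $S'$ contain each vertex $z$ of $B'$ independently, with probability equal to the fraction $p_z$ of its copies that lie in $S$. Then
$$|\partial S|=ak\,\mathbb E|\partial_{B'}S'|=\Omega\Big(\frac{ak}g\,\mathbb E\big[|S'|(3g-|S'|)\big]\Big)=\Omega\Big(ak\min\Big\{\sum_z p_z,\ \sum_z(1-p_z)\Big\}\Big).$$
The last expression is $\Omega(a\min\{|S|,n-|S|\})$, so the Cheeger constant is $\Omega(h)$.

Consider a minor on $m$ vertices. A branch set containing no copy of an old vertex is a single vertex of degree $2a$. Each edge of $B$ accounts for at most $\binom{2a}2$ adjacent pairs among the other branch sets. So the minor has at most $2am+4ga^2$ edges. Its average degree is also less than $m$, and is therefore $O(a\sqrt g)=O(h\sqrt{n/d})$.

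*The case $h<1$.* Put $L=\lceil2/h\rceil$. Replace each vertex of $B$ by an $L\times L$ grid. Replace each edge by an order-preserving matching between two grid sides, using every side once.

Suppose that a cut $\partial S$ contains $c_v$ edges of the grid at $v$. If $c_v<L/2$, there are uncut rows and uncut columns, and they all lie in the same part. Hence, whether or not $c_v<L/2$, the whole grid can be put into one part by moving $O(Lc_v)$ vertices, of which $O(c_v)$ lie on its border.

Doing this for every grid gives a cut of $B$ with $O(|\partial S|/L)$ edges. It follows that the smaller part of the original cut has $O(L|\partial S|)$ vertices. So the Cheeger constant is $\Omega(1/L)$.

Now replace every edge by $k$ paths of length two, so that $n=\Theta(gL^2k)$. Let $S$ be a set in the new graph, and let $S_0$ be its set of old vertices. Then $|\partial S|\ge k|\partial S_0|$ and $|S|\le5k|S_0|+|\partial S|$, and likewise for the complement. So the Cheeger constant remains $\Omega(1/L)=\Omega(h)$.

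Drawing the grids in discs and the matchings in bands embeds this graph in a surface of Euler genus $O(g)$. By Euler's formula, an $m$-vertex minor has at most $3m+O(g)$ edges. Its average degree is therefore $O(\sqrt g)=O(h\sqrt{n/d})$. ∎

Taking $h=\Theta(\varepsilon d)$ shows that Theorem 1(a) is tight. Taking also $d=4$ shows that the factor $\varepsilon$ in Theorem 1(b) cannot be replaced by any function of larger order as $\varepsilon\to0$.
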